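\documentclass[aps,prb,onecolumn,amsmath,amssymb]{revtex4-2}
\usepackage{bm}
\usepackage{braket}
\newcommand{\eps}{\varepsilon}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\Real}{\operatorname{Re}}
\newcommand{\cM}{\mathcal M}

\begin{document}

\title{Flat-band wave packets at all times: The complete weak-force law for the width and a probe of the absolute quantum metric}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The width of a wave packet in an isolated flat band responds to a uniform force through the quantum metric. Existing formulas for this response project the dynamics onto the flat band. We show that the projection misses a term of leading order, however weak the force $F$ is. Switching on the force transfers a fraction of order $F^2$ of the packet to the dispersive bands, where it travels a distance of order $1/F$. We derive the complete weak-force law for the covariance tensor of the multiband problem, with arbitrary Berry curvature, and prove that its error is $O(F(1+Ft)^2)$. For a force along a reciprocal lattice vector the bound holds at all times, despite resonant Zener tunneling. We also find the sharp condition on the switching under which the projection is correct for a position moment of given order. In the gapped Lieb lattice, the new term can reverse the sign of the change in width, and it turns periodic breathing into ballistic spreading. There it is proportional to the metric itself, so comparing a sudden force with a ramped one gives the absolute value of every component of the metric.
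\end{abstract}

\maketitle

\section{Introduction}

A particle in a flat band has no group velocity~\cite{Leykam}. Whatever motion remains is controlled by the momentum dependence of the Bloch states. Flat bands are therefore a natural place to look for effects of quantum geometry, such as the geometric superfluid weight~\cite{Peotta}, and optical Lieb lattices make them available to cold-atom experiments~\cite{Taie}.

For a band with cell-periodic states $\ket{u_0(\bm k)}$ and projector $P_0$, this geometry is encoded in the tensor~\cite{Provost}
\begin{equation}
Q_{ij}=\bra{\partial_iu_0}(1-P_0)\ket{\partial_ju_0}=g_{ij}-\tfrac i2\Omega_{ij},\qquad \partial_i=\partial/\partial k_i .
\end{equation}
The Berry curvature $\Omega_{ij}$ deflects the center of a driven wave packet. The quantum metric $g_{ij}$ is harder to observe. Proposed probes include excitation rates~\cite{Ozawa}, energy fluctuations during a ramp~\cite{Kolodrubetz}, and local quenches~\cite{Komissarov}.

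The metric also enters the width of a wave packet~\cite{Pruneda,Lapa}. Pruneda and Souza expressed the spread in one dimension through the geometry of the evolving states and studied its oscillations numerically~\cite{Pruneda}. Liu, Palumbo, and Di Liberto derived projected equations for the variance in any dimension and found Bloch oscillations of the width in flat bands~\cite{Liu}. Most recently, Gangadhar, Roy, Scarola, and Tewari obtained the short-time response including its Berry-curvature terms, and proposed a gapped Lieb lattice in which to measure it~\cite{Gangadhar}. For $\Omega=0$, and with $\hbar$ and the lattice constant set to one, their law for the total variance is
\begin{equation}
\delta\sigma_r^2=t\,\bm F\cdot\langle\bm\nabla\Tr g\rangle,\qquad Ft\sigma_r\ll1 ,
\label{eq:short}
\end{equation}
where the brackets average over the initial momentum distribution.

The formulas of Refs.~\cite{Liu,Gangadhar} discard the other bands because the probability of reaching them is small. Position is unbounded, however, so a small probability need not make a small contribution to the variance. We keep all bands and find, for a suddenly applied force and $\Omega=0$,
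\begin{equation}
\delta\sigma_r^2=\big\langle\Tr g(\bm k+\bm Ft)-\Tr g(\bm k)\big\rangle
+\sum_{n\ne0}\left\langle\frac{|\bm F\cdot\bm A_{n0}(\bm k)|^2}{E_n(\bm k)^2}\left|\int_0^t\bm\nabla E_n(\bm k+\bm Ft')\,dt'\right|^2\right\rangle
+O\big(F(1+Ft)^2\big).
\label{eq:intro}
\end{equation}
Here $E_n$ is measured from the flat band and $\bm A_{n0}$ is the interband Berry connection. The first term is the projected result. The second depends on $F$ and $t$ only through $Ft$, as the first does, so weakening the force does not suppress it. When $\bm F$ is parallel to a reciprocal lattice vector, the error bound holds for every $t\geq0$.

Related effects are known. A sudden start changes the mean charge of a Thouless pump at second order in the frequency~\cite{Privitera}, a correction that vanishes in the adiabatic limit. Luneau, Dou\c{c}ot, and Carpentier showed that a driven state splits into adiabatic components that drift apart, and computed the spread of each component~\cite{Luneau}. The post-quench metric has been identified with a position variance~\cite{Tang}, and tilted two-dimensional lattices are known to support ballistic spreading~\cite{Bulgakov}. Nonadiabatic corrections were also noticed in the simulations of Refs.~\cite{Liu,Gangadhar}. To our knowledge, the second term of Eq.~\eqref{eq:intro} and the all-time error bound are new. Our derivation uses the standard superadiabatic iteration~\cite{Kato,Berry,Joye,Nenciu}. The usual adiabatic estimates control the state only for a finite time~\cite{Nenciu,Holler}, so the all-time bound needs an additional argument that controls the position directly.

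Section~\ref{sec:general} states the general results, specializes them to the Lieb lattice, and describes a measurement of the metric. Section~\ref{sec:results} works out two consequences in closed form, and Sec.~\ref{sec:conclusions} concludes. The Appendices contain the proofs and an exactly solvable check.

\section{Wave-packet moments beyond the flat-band projection}
\label{sec:general}

\subsection{Analytical Framework}

Consider a noninteracting tight-binding model in any dimension, with finitely many orbitals per cell and a smooth Bloch Hamiltonian $H(\bm k)$. We use the physical orbital positions in the Fourier transform, so that $r_i=i\partial_i$. The bands $E_n(\bm k)$, with eigenvectors $u_n$ and projectors $P_n$, are assumed nondegenerate at every $\bm k$, and $E_0\equiv0$. We write $\bm A_{n0}=i\braket{u_n|\bm\nabla u_0}$. For a unit vector $\bm e$, summing over repeated Cartesian indices,
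\begin{equation}
g_{ee}\equiv e_ie_jg_{ij}=\sum_{n\neq0}|\bm e\cdot\bm A_{n0}|^2 .
\label{eq:gee}
\end{equation}

The initial state is a normalized smooth spinor $\psi(\bm k)=a(\bm k)u_0(\bm k)$, independent of the force. Only the product has to be smooth, so Chern bands are included. The packet need not be narrow or Gaussian. For a function of momentum, $\langle\,\cdot\,\rangle$ denotes the average with weight $|\psi(\bm k)|^2$. The state evolves under the full Hamiltonian $H-\bm F(t)\cdot\bm r$, and $\Sigma_{ij}(t)$ is its position covariance tensor.

Let $\eps$ be the final magnitude of the force, $\bm e$ its final direction, and $s=\eps t$. We treat two ways of switching it on.

\emph{Quench.} Here $\bm F=\eps h(t)\bm e$, where $h$ is a fixed real function of bounded variation with $h=0$ for $t<0$ and $h=1$ for $t\ge\tau$. We define
\begin{equation}
\bm\kappa(s)=s\bm e,\qquad c_n=\hat h(E_n)\,\frac{\bm e\cdot\bm A_{n0}}{E_n},\qquad \hat h(E)=\int e^{iEt}\,dh(t).
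\end{equation}
The sudden quench of Ref.~\cite{Gangadhar} has $\hat h=1$.

\emph{Slow protocol.} Here $\bm F=\eps\bm f(\eps t)$, where $\bm f$ is smooth on $[0,\infty)$ and equals $\bm e$ for $s\ge s_0$. We define
\begin{equation}
\bm\kappa(s)=\int_0^s\bm f\,ds',\qquad c_n=\frac{\bm f(0)\cdot\bm A_{n0}}{E_n}.
\end{equation}
The choice $\bm f\equiv\bm e$ is again the sudden quench. We call the protocol a \emph{ramp} if $\bm f(0)=0$.

Two integrals along the path $\bm k+\bm\kappa(s)$ enter the result:
\begin{equation}
\Xi_i(\bm k,s)=-\int_0^s\Omega_{ij}(\bm k+\bm\kappa)\,\frac{d\kappa_j}{ds'}\,ds',\qquad
\bm X_n(\bm k,s)=\int_0^s\bm\nabla E_n(\bm k+\bm\kappa)\,ds' .
\end{equation}
The first is the anomalous displacement in the flat band. The second, divided by $\eps$, is the displacement in band $n$. Let $x_i=P_0r_iP_0$, and for Hermitian operators let $\Cov(A,B)=\Real\braket{A\psi|B\psi}-\braket{\psi|A\psi}\braket{\psi|B\psi}$.

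\medskip
\noindent\textbf{Result 1 (covariance).} \emph{For either type of switching and all sufficiently small $\eps$,}
\begin{equation}
\big|\Sigma_{ij}(t)-\Sigma_{ij}(0)-S^{\rm geo}_{ij}(s)-S^{\rm leak}_{ij}(s)\big|\le C\eps(1+s)^2,
\label{eq:main}
\end{equation}
\emph{where}
\begin{align}
S^{\rm geo}_{ij}&=\big\langle g_{ij}(\bm k+\bm\kappa)-g_{ij}(\bm k)\big\rangle+\Cov(x_i+\Xi_i,\,x_j+\Xi_j)-\Cov(x_i,x_j),
\label{eq:geo}\\
S^{\rm leak}_{ij}&=\sum_{n\ne0}\big\langle|c_n(\bm k)|^2\,X_n^i(\bm k,s)\,X_n^j(\bm k,s)\big\rangle .
\label{eq:leak}
\end{align}
\emph{The bound holds}

\emph{(a) for all $t\ge0$, if $\bm e$ is parallel to a reciprocal lattice vector;}

\emph{(b) for $s\le\eps^{-\gamma}$ with any fixed $\gamma>0$, if $\bm e$ is arbitrary.}

\noindent\emph{The constant $C$ depends on $H$, $\psi$, the switching and, in case (b), on $\gamma$, but not on $t$ or $\eps$. For the component $\Sigma_{ee}$ after a quench, the right-hand side can be replaced by $C\eps$ throughout $s\le\eps^{-\gamma}$.}
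\medskip

The proof is in Appendices~\ref{app:A} and~\ref{app:B}. The term $S^{\rm geo}$ is the prediction of the projected theory. For a quench, its expansion at small $s$ is (with no sum on $i$)
\begin{equation}
S^{\rm geo}_{ii}=s\,e_j\Big[\langle\partial_jg_{ii}\rangle-\bra\psi\{x_i,\Omega_{ij}\}\ket\psi+2\bra\psi x_i\ket\psi\langle\Omega_{ij}\rangle\Big]+O(s^2),
\end{equation}
which is the main result of Ref.~\cite{Gangadhar}. Since $S^{\rm leak}=O(s^2)$, Result~1 establishes that law for the full dynamics in the window $\eps\ll s\ll1$.

The lower limit of this window is necessary. Because $H\psi=0$ and the force commutes with $\bm r$, the exact derivative of $\Sigma_{ij}$ vanishes at $t=0$. After a sudden quench the change in $\Sigma_{ij}$ is smooth in $(t,\eps)$ and vanishes at $\eps=0$, so it is $O(\eps t^2)$ for $t\le1$. If the slope of $S^{\rm geo}$ is nonzero, the error at small fixed $t$ is therefore of order $\eps$. The power of $\eps$ in Eq.~\eqref{eq:main} cannot be improved.

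The term $S^{\rm leak}$ has a simple origin. The state that follows the flat band under the force is slightly polarized, and it differs from $\psi$. The difference is a satellite in each band $n$, with weight $\eps^2|c_n|^2$, which moves by $\bm X_n/\eps$. The factors of $\eps$ cancel in the second moment. A switch of fixed duration only filters the satellites; a linear rise over a time $\tau$ gives $|\hat h|^2=\sin^2(E\tau/2)/(E\tau/2)^2$. A ramp on the scale of the Bloch period has $c_n=0$ and removes the term.

Part (a) allows us to take $t\to\infty$ at fixed force. For a quench along a reciprocal lattice vector, the limit below exists (Appendix~\ref{app:B}), and dividing Eq.~\eqref{eq:main} by $t^2$ gives
\begin{equation}
\lim_{t\to\infty}\frac{\Sigma_{ij}(t)}{t^2}
=\eps^2\Big[\Cov(\bar\Omega_i,\bar\Omega_j)+\sum_{n\ne0}\big\langle|c_n|^2\,\bar v_n^i\bar v_n^j\big\rangle\Big]+O(\eps^3).
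\label{eq:ballistic}
\end{equation}
Here $\bar\Omega_i$ and $\bar{\bm v}_n$ are the averages of $\Omega_{ij}e_j$ and $\bm\nabla E_n$ over the closed Bloch orbit through $\bm k$.

Higher moments are more sensitive to the switching. Let $\mu_p(t)$ be the expectation of $(\bm\nu\cdot\bm r)^p$ for a unit vector $\bm\nu$. Let $\mu_p^{\rm proj}(s)$ be the same moment for the evolution projected onto the flat band, which does not depend on $\eps$.

\medskip
\noindent\textbf{Result 2 (all moments).} \emph{Take a slow protocol with $\bm\kappa(s)=\bm b\,s^\ell/\ell!+O(s^{\ell+1})$ and $\ell\ge1$. For every integer $p\ge1$, uniformly on bounded intervals of $s$,}
\begin{equation}
\mu_p(t)=\mu_p^{\rm proj}(s)+\eps^{2\ell-p}\sum_{n\ne0}\left\langle\frac{|\bm b\cdot\bm A_{n0}|^2}{E_n^{2\ell}}\,(\bm\nu\cdot\bm X_n)^p\right\rangle+O\big(\eps+\eps^{2\ell-p+1}\big).
\label{eq:moments}
\end{equation}

For even $p$ the sum is strictly positive, unless $(\bm b\cdot\bm A_{n0})(\bm\nu\cdot\bm X_n)$ vanishes on the support of the packet for every $n$. Apart from this exception, $p=2\ell$ is a sharp threshold. The projection gives the correct weak-force limit for $p<2\ell$, it is wrong by a finite amount at $p=2\ell$, and the even moments above $2\ell$ diverge. A sudden force has $\ell=1$, so the variance lies exactly at the threshold.

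\subsection{Lieb-Lattice Model}

The gapped Lieb lattice of Ref.~\cite{Gangadhar} has
\begin{equation}
H=\begin{pmatrix}0&d_3&-d_2\\ d_3&0&-id_1\\ -d_2&id_1&0\end{pmatrix},\qquad
\bm d=\Big(-4m\sin\tfrac{k_x}2\sin\tfrac{k_y}2,\;-2\lambda_cJ\cos\tfrac{k_y}2,\;2J\cos\tfrac{k_x}2\Big).
\end{equation}
The bands are $0$ and $\pm E$, with $E=|\bm d|$. They are nondegenerate when $J$, $\lambda_c$ and $m$ are nonzero. The flat-band eigenvector is $u_0=D\hat{\bm d}$, with $D={\rm diag}(i,1,1)$ and $\hat{\bm d}=\bm d/E$. Hence $\Omega=0$ and $g_{ij}=\partial_i\hat{\bm d}\cdot\partial_j\hat{\bm d}$.

The matrix $D^\dagger HD$ acts as $i\bm d\times$. For any force, the spinor that starts at momentum $\bm k$ is therefore $a(\bm k)D\bm n(\bm k,t)$, where $\bm n$ is a real unit vector obeying
\begin{equation}
\partial_t\bm n=\bm d\Big(\bm k+\int_0^t\bm F\,dt'\Big)\times\bm n,\qquad \bm n(\bm k,0)=\hat{\bm d}(\bm k).
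\label{eq:precession}
\end{equation}
Since $\bm n\cdot\partial_i\bm n=0$, the mean position is $\int[dk]\,a^*i\bm\nabla a$ at all times. The center of mass is thus exactly stationary, for a force of any strength. The same orthogonality gives the exact relation
\begin{equation}
\Sigma_{ij}(t)-\Sigma_{ij}(0)=\big\langle\partial_i\bm n\cdot\partial_j\bm n-g_{ij}\big\rangle .
\label{eq:exact}
\end{equation}
Although $\bm n$ follows $\hat{\bm d}$ to within $O(\eps)$ over a Bloch period, its momentum derivative does not follow that of $\hat{\bm d}$ after a quench.

The two dispersive bands have equal $E_n^2$, equal $|\hat h(E_n)|$, and opposite $\bm X_n$. Using Eq.~\eqref{eq:gee}, the leakage term of a quench becomes
\begin{equation}
S^{\rm leak}_{ij}=\Big\langle|\hat h(E)|^2\,\frac{g_{ee}}{E^2}\,X^iX^j\Big\rangle,\qquad \bm X=\int_0^s\bm\nabla E(\bm k+s'\bm e)\,ds' .
\label{eq:liebleak}
\end{equation}
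It contains the metric itself, with no derivative.

\subsection{Experimental Protocol}

Equation~\eqref{eq:short} gives the gradient of the trace of $g$. Result~1 gives access to the whole tensor, including its constant part. Prepare the same packet twice. In one run apply a sudden force along $\bm e$, and in the other apply a ramp along $\bm e$. Image the cloud when the momentum shift reaches the same value $s\bm e$.

The term $S^{\rm geo}$ depends on the path in momentum space but not on the speed along it. It therefore cancels between the runs, together with all Berry-curvature contributions. Since $\bm e\cdot\bm X_n=E_n(\bm k+s\bm e)-E_n(\bm k)$, at fixed $s$ we obtain
\begin{equation}
\Sigma_{ee}^{\rm sudden}-\Sigma_{ee}^{\rm ramp}
=\sum_{n\ne0}\left\langle|\bm e\cdot\bm A_{n0}(\bm k)|^2\left[\frac{E_n(\bm k+s\bm e)}{E_n(\bm k)}-1\right]^2\right\rangle+O(\eps).
\label{eq:difference}
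\end{equation}
In the Lieb lattice, and in any two-band model, the bracket is the same for all $n$. Taking the weak-force limit first and then a packet concentrated at $\bm k_0$, we find
\begin{equation}
g_{ee}(\bm k_0)=\frac{\Sigma_{ee}^{\rm sudden}-\Sigma_{ee}^{\rm ramp}}{\big[E(\bm k_0+s\bm e)/E(\bm k_0)-1\big]^2}
\label{eq:readout}
\end{equation}
for any $s$ with a nonzero denominator. Three pairwise nonparallel directions determine $g_{xx}$, $g_{xy}$ and $g_{yy}$. The gap can be calibrated in the same setup, because two half-steps separated by a delay $\tau$ multiply the signal by $\cos^2(E\tau/2)$.

With more bands, Eq.~\eqref{eq:difference} at several values of $s$ is a linear system for the weights $|\bm e\cdot\bm A_{n0}(\bm k_0)|^2$. It determines them, and hence $g_{ee}$, whenever the squared brackets are linearly independent functions of $s$.

The signal is carried by a fraction of order $\eps^2$ of the atoms at a distance of order $1/\eps$. The field of view must include them, and any dispersive-band population left by the preparation must be smaller than this fraction. Result~2 also fixes the statistical cost. The shot-to-shot variance of $(\bm\nu\cdot\bm r)^2$ is $\mu_4-\mu_2^2$, which generically grows as $\eps^{-2}$ after a sudden quench and stays bounded after a ramp. A ramp is thus the better choice for measuring changes of the metric along the path, while the quench supplies its absolute value.

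\section{Analytical Results for the Lieb Lattice}
\label{sec:results}

We now take a sudden force along $y$.

\subsection{Reversal of the width change}

Equations~\eqref{eq:main} and~\eqref{eq:liebleak} give
\begin{equation}
\delta\sigma_y^2=\left\langle g_{yy}(\bm k+s\hat{\bm y})-g_{yy}(\bm k)+g_{yy}(\bm k)\left[\frac{E(\bm k+s\hat{\bm y})}{E(\bm k)}-1\right]^2\right\rangle+O(\eps).
\end{equation}
On the line $k_x=\pi$ we have
\begin{equation}
E^2=16m^2\sin^2\tfrac{k_y}2+4\lambda_c^2J^2\cos^2\tfrac{k_y}2,\qquad
g_{yy}=\frac{|\bm d\times\partial_y\bm d|^2}{E^4}=\frac{(4m\lambda_cJ)^2}{E^4}.
\end{equation}
Start the packet at $(\pi,\pi)$ and evolve it for half a Bloch period, $s=\pi$. With $\rho=|\lambda_cJ/2m|$, the gap is multiplied by $\rho$, and the metric changes from $\rho^2/4$ to $1/(4\rho^2)$. In the same order of limits as in Eq.~\eqref{eq:readout},
\begin{equation}
\delta\sigma_y^2\big|_{\rm projected}=\frac{\rho^{-2}-\rho^2}{4},\qquad
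\delta\sigma_y^2\big|_{\rm full}=\frac{\rho^{-2}+\rho^3(\rho-2)}{4}.
\end{equation}
For every $\rho\ge2$ the projected theory predicts a contraction, whereas the packet expands. The hoppings $m/J=0.25$ and $\lambda_c=1$ used in Ref.~\cite{Gangadhar} correspond to $\rho=2$, where the two values are $-15/16$ and $+1/16$. At $\rho=4$ they are about $-4$ and $+32$.

\subsection{Ballistic spreading across the force}

Because $\Omega=0$, the projected covariance is periodic in time. Equation~\eqref{eq:ballistic} instead gives
\begin{equation}
\lim_{t\to\infty}\frac{\sigma_x^2(t)}{t^2}=F^2\left\langle\frac{g_{yy}}{E^2}\Big(\frac{d\bar E}{dk_x}\Big)^2\right\rangle+O(F^3),\qquad
\bar E(k_x)=\int_0^{2\pi}\frac{dk_y}{2\pi}\,E(\bm k).
\label{eq:liebballistic}
\end{equation}
For $|m|<|J|/2$ the coefficient is strictly positive for every packet. Indeed,
\begin{equation}
\partial_xE^2=\big(8m^2\sin^2\tfrac{k_y}2-2J^2\big)\sin k_x ,
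\end{equation}
so $d\bar E/dk_x\neq0$ unless $\sin k_x=0$. The function $g_{yy}$ is analytic and not identically zero, so it is positive almost everywhere. At every sufficiently small nonzero force, the transverse variance of a flat-band packet therefore grows as $t^2$ while its center stays at rest. The rate is set by the quantum metric of the flat band and the dispersion of the other two bands.

\section{Conclusions}
\label{sec:conclusions}

We have obtained the weak-force law for the covariance of a flat-band wave packet without projecting onto the band. It contains the known short-time response and extends it, with a proved error bound, to all times for forces along reciprocal lattice vectors. It also contains an interband term of the same order as the geometric one. This term can be removed by ramping the force, or used to measure the absolute quantum metric. For a moment of order $p$, the projection is valid when the momentum shift starts as $s^\ell$ with $2\ell>p$, and this threshold is sharp.

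The results are asymptotic in the force and concern noninteracting particles. We have not computed the constants in the error bounds, which depend on the gaps and on the packet. The all-time statement for incommensurate force directions, and the case of degenerate flat bands, remain open.

\appendix

\section{Derivation of the moment formulas}
\label{app:A}

Label each spinor by its initial momentum $\bm k$, so that its current momentum is $\bm k+\int_0^t\bm F\,dt'$. The position operator remains $i\partial_i$. For a slow protocol the exact propagator obeys
\begin{equation}
i\eps\,\partial_sU=H\big(\bm k+\bm\kappa(s)\big)U,\qquad U(\bm k,0)=1 .
\label{eq:U}
\end{equation}
Below, $H$, $E_n$ and $P_n$ are evaluated at $\bm k+\bm\kappa(s)$, and a dot denotes $\partial_s$. Under a reciprocal lattice translation, $\psi(\bm k+\bm G)=\Gamma^\dagger\psi(\bm k)$ and $H(\bm k+\bm G)=\Gamma^\dagger H(\bm k)\Gamma$. Here $\Gamma={\rm diag}(e^{i\bm G\cdot\bm\tau_\alpha})$ is a constant unitary matrix built from the orbital positions $\bm\tau_\alpha$. Scalar products are therefore periodic, and integration by parts gives no boundary terms.

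All estimates are uniform in $\bm k$, $s$ and small $\eps$, with any growth in $s$ displayed. We write $O_\infty(\eps^q)$ when a bound also holds for each fixed number of derivatives. All derivatives of $H$ are bounded, and its eigenvalues are uniformly separated.

\subsection{Dressed bands}

We use the iteration of Refs.~\cite{Berry,Joye}. Set $H^{(0)}=H$, let $P_n^{(q)}$ be the spectral projectors of $H^{(q)}$, and define
\begin{equation}
K^{(q)}=i\sum_n\dot P_n^{(q)}P_n^{(q)}=-i\sum_nP_n^{(q)}\dot P_n^{(q)},\qquad H^{(q+1)}=H-\eps K^{(q)} .
\end{equation}
Projectors of separated eigenvalues depend smoothly on the matrix. Thus $H^{(q)}-H^{(q-1)}=O_\infty(\eps^q)$ implies $K^{(q)}-K^{(q-1)}=O_\infty(\eps^q)$, and hence $H^{(q+1)}-H^{(q)}=O_\infty(\eps^{q+1})$. By induction these bounds hold for all $q\ge1$.

Stop at a fixed step $M$, chosen below. Write $\lambda_n$ and $\Pi_n$ for the eigenvalues and projectors of $H^{(M)}$, and $K=K^{(M)}$. Then
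\begin{equation}
H=\sum_n\lambda_n\Pi_n+\eps K+V,\qquad V=\eps\big(K^{(M-1)}-K^{(M)}\big)=O_\infty(\eps^{M+1}).
\label{eq:split}
\end{equation}
Moreover, $\Pi_n=P_n+O_\infty(\eps)$ and $\lambda_n=E_n+O_\infty(\eps^2)$. The first-order energy shift vanishes because $P_nK^{(0)}P_n=0$.

Define the unitary $T$ by $\dot T=-iKT$ and $T(0)=1$. Since $\dot\Pi_n=-i[K,\Pi_n]$, we have $T\Pi_n(0)=\Pi_n(s)T$. The propagator generated by $H-V$ is therefore
\begin{equation}
U_a=T\sum_ne^{-i\theta_n/\eps}\,\Pi_n(0),\qquad\theta_n=\int_0^s\lambda_n\,ds',
\label{eq:Ua}
\end{equation}
and Duhamel's formula gives $\|U-U_a\|\le C\eps^Ms$.

\subsection{Initial weight of the satellites}

That a jump in the $\ell$th derivative of a Hamiltonian produces an amplitude of order $\eps^\ell$ is a classical fact~\cite{Garrido}. We need it with control of the momentum derivatives.

Fix $n\ne0$, take $M\geq\ell$, and let $y=\Pi_nP_0=O_\infty(\eps)$. Insert Eq.~\eqref{eq:split} into $\Pi_nHP_0=0$, and use $\Pi_nK=-i\Pi_n\dot\Pi_n$ and $\dot\Pi_nP_0=\dot y-\Pi_n\dot P_0$. This gives
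\begin{equation}
y=B(\dot y-\dot P_0)+O_\infty(\eps^{M+1}),\qquad B=i\eps\Pi_n/\lambda_n=O_\infty(\eps).
\end{equation}
Iterating $\ell$ times,
\begin{equation}
y=-\sum_{q=0}^{\ell-1}(B\partial_s)^qB\dot P_0+O_\infty(\eps^{\ell+1}).
\end{equation}
At $s=0$, the derivatives $\partial_s^qP_0$ vanish for $1\le q<\ell$, and $\partial_s^\ell P_0=\bm b\cdot\bm\nabla P_0$. Only $-B^\ell\partial_s^\ell P_0$ survives in the sum. Since $P_n(\bm\nabla P_0)u_0=-i\bm A_{n0}u_n$, we obtain
\begin{equation}
\Pi_n(0)\psi=i\Big(\frac{i\eps}{E_n}\Big)^{\ell}(\bm b\cdot\bm A_{n0})\,a\,u_n+O_\infty(\eps^{\ell+1}).
\label{eq:weight}
\end{equation}
For $\ell=1$ and $\bm b=\bm f(0)$, including $\bm b=0$, the leading term is $-\eps c_nau_n$.

A quench reduces to the slow protocol $\bm f\equiv\bm e$, started at time $\tau$. For $t\le\tau$ the state depends smoothly on $(\bm k,\eps)$ and equals $\psi+O_\infty(\eps)$, so Eq.~\eqref{eq:main} holds there. Let $\psi'$ be the state at $t=\tau$. First-order perturbation theory and an integration by parts give
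\begin{equation}
P_n\psi'=i\eps(\bm e\cdot\bm A_{n0})\,au_n\int_0^\tau e^{-iE_n(\tau-t)}h(t)\,dt+O_\infty(\eps^2)
=\eps\,\frac{\bm e\cdot\bm A_{n0}}{E_n}\big[1-e^{-iE_n\tau}\hat h(E_n)\big]au_n+O_\infty(\eps^2).
\end{equation}
We also have $\Pi_n(0)\psi'=P_n\psi'+\Pi_n(0)\psi+O_\infty(\eps^2)$. By Eq.~\eqref{eq:weight}, this equals $-\eps e^{-iE_n\tau}c_nau_n+O_\infty(\eps^2)$. Restarting the clock shifts $s$ by $\eps\tau$, which changes $S^{\rm geo}+S^{\rm leak}$ by $O(\eps(1+s))$.

It therefore suffices to prove Result~1 for a slow protocol and an initial state satisfying
\begin{equation}
\psi'=\psi+O_\infty(\eps),\qquad|\Pi_n(0)\psi'|^2=\eps^2|c_n|^2|\psi|^2+O(\eps^3)\quad(n\ne0).
\label{eq:initial}
\end{equation}

\subsection{Covariance}

We first evolve with $U_a$. Let $\psi_n(s)=U_a\Pi_n(0)\psi'$ and $\chi=\sum_{n\ne0}\psi_n$. Near a given trajectory choose a smooth unit vector $v$ spanning $\Pi_n$, with connections $\mathcal A_i=i\braket{v|\partial_iv}$ and $\mathcal A_s=i\braket{v|\dot v}$. Then
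\begin{equation}
\psi_n=\alpha(\bm k)\,v\,\exp\Big[i\int_0^s(\mathcal A_s-\lambda_n/\eps)\,ds'\Big]
\end{equation}
for some amplitude $\alpha$. Differentiate, and write $\mathcal A_i(s)=\mathcal A_i(0)+\int_0^s\dot{\mathcal A}_i\,ds'$. The result is the gauge-invariant identity
\begin{align}
r_i\psi_n(s)&=U_a\big[\Pi_n(0)r_i\psi_n(0)+Y_n^i\psi_n(0)\big]+i(\partial_i\Pi_n)\psi_n(s),
\label{eq:transport}\\
Y_n^i&=\int_0^s\Big(\frac{\partial_i\lambda_n}{\eps}+i\Tr\Pi_n[\dot\Pi_n,\partial_i\Pi_n]\Big)ds',
\end{align}
where the trace term equals $\dot{\mathcal A}_i-\partial_i\mathcal A_s$. The first term of Eq.~\eqref{eq:transport} lies in the range of $\Pi_n(s)$, and the second is orthogonal to it.

\emph{Flat-band part.} Since $\lambda_0=O_\infty(\eps^2)$, we have $Y_0^i=\Xi_i+O(\eps s)$. The square bracket in Eq.~\eqref{eq:transport} is then $(x_i+\Xi_i)\psi+O(\eps(1+s))$. The second term contributes $|\psi_0|^2\Real\Tr\Pi_0\partial_i\Pi_0\partial_j\Pi_0=|\psi|^2g_{ij}(\bm k+\bm\kappa)+O(\eps)$ to the scalar product at each $\bm k$. Hence
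\begin{align}
\Real\braket{r_i\psi_0|r_j\psi_0}&=\Real\braket{(x_i+\Xi_i)\psi|(x_j+\Xi_j)\psi}+\langle g_{ij}(\bm k+\bm\kappa)\rangle+O\big(\eps(1+s)^2\big),
\label{eq:flatpart}\\
\braket{\psi_0|r_i\psi_0}&=\braket{\psi|(x_i+\Xi_i)\psi}+O\big(\eps(1+s)\big).
\label{eq:meanpart}
\end{align}

\emph{Satellites.} For $n\ne0$ we have $\eps Y_n^i=X_n^i+O(\eps s)$ and $\psi_n(0)=O_\infty(\eps)$. Thus
\begin{equation}
r_i\psi_n=\eps^{-1}X_n^i\psi_n+O\big(\eps(1+s)\big).
\end{equation}
The $\psi_n$ are orthogonal at each $\bm k$, and their pointwise norms are conserved. Equation~\eqref{eq:initial} then gives
\begin{equation}
\Real\braket{r_i\chi|r_j\chi}=S^{\rm leak}_{ij}+O\big(\eps(1+s)^2\big).
\label{eq:leakpart}
\end{equation}

\emph{Interference.} We move both position operators onto the flat-band part, $\braket{r_i\psi_0|r_j\chi}=\braket{r_jr_i\psi_0|\chi}$. Differentiating $\dot T=-iKT$ and applying Duhamel's formula bounds the $q$th momentum derivatives of $T$ by $C(1+s)^q$. All momentum derivatives of $\theta_0/\eps$ are $O(\eps s)$. So $\|r_jr_i\psi_0\|\le C(1+s)^2$. Since $\|\chi\|=O(\eps)$, the interference term is $O(\eps(1+s)^2)$.

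Both $r_i\psi_0$ and $r_i\chi$ have norm $O(1+s)$, so $\chi$ changes the mean position only by $O(\eps(1+s))$. The initial covariance is $\Sigma_{ij}(0)=\Cov(x_i,x_j)+\langle g_{ij}\rangle$. Equations~\eqref{eq:flatpart}, \eqref{eq:meanpart} and~\eqref{eq:leakpart} now prove Eq.~\eqref{eq:main} for the evolution $U_a$, for all $s\ge0$.

\emph{Exact evolution.} Define $R_i[U]=iU^\dagger\partial_iU$, so that $U^\dagger r_iU=r_i+R_i[U]$. The covariance is determined by $\psi'$ and the vectors $(r_i+R_i[U])\psi'$. Appendix~\ref{app:B} shows that, for a suitable $M$ and in the ranges (a) and (b),
\begin{equation}
\Big(\int[dk]\,\big\|R_i[U]-R_i[U_a]\big\|^2\Big)^{1/2}\le C\eps(1+s).
\label{eq:key}
\end{equation}
Since $\psi'$ is bounded, replacing $U_a$ by $U$ changes vectors of norm $O(1+s)$ by $O(\eps(1+s))$. The covariance changes by $O(\eps(1+s)^2)$, which proves Eq.~\eqref{eq:main}.

\emph{Longitudinal component.} For a constant force, $\Pi_n$ and $\lambda_n$ depend only on $\bm k+s\bm e$. Therefore
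\begin{equation}
\bm e\cdot\bm Y_n=\big[\lambda_n(\bm k+s\bm e)-\lambda_n(\bm k)\big]/\eps,\qquad \bm e\cdot\bm\Xi=0 .
\end{equation}
No factor of $s$ then appears in the estimates above for $\bm e\cdot\bm r$. In particular, applying Eq.~\eqref{eq:transport} twice bounds $(\bm e\cdot\bm r)^2\psi_0$ uniformly in $s$. By Eq.~\eqref{eq:crude} below with $M\ge2\gamma+2$, the difference $R_i[U]-R_i[U_a]$ is $O(\eps)$ for $s\le\eps^{-\gamma}$. This proves the last statement of Result~1.

\subsection{Higher moments}

Let $s$ be bounded, take $M\ge\max(p+1,\ell)$, and write $r=\bm\nu\cdot\bm r$. Differentiating the evolution equations shows that $\|r^pU\psi\|$ and $\|r^pU_a\psi\|$ are $O(\eps^{-p})$. Since $\|U-U_a\|=O(\eps^M)$, the two moments differ by $O(\eps^{M-p})=O(\eps)$.

Let $T^{(0)}$ be the transport generated by $K^{(0)}$. On the flat band it is parallel transport, which is the projected evolution. Equation~\eqref{eq:Ua} gives $\psi_0=T^{(0)}\psi+O_\infty(\eps)$, so $\braket{\psi_0|r^p\psi_0}=\mu_p^{\rm proj}+O(\eps)$. By Eq.~\eqref{eq:weight}, the interference term $\braket{r^p\psi_0|\chi}$ is $O(\eps^\ell)$.

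Each satellite is $e^{-i\theta_n/\eps}$ times an amplitude that is $O_\infty(\eps^\ell)$. Hence
\begin{equation}
r^p\psi_n=(\bm\nu\cdot\bm X_n/\eps)^p\,\psi_n+O(\eps^{\ell-p+1}).
\end{equation}
Pointwise orthogonality and Eq.~\eqref{eq:weight} show that $\braket{\chi|r^p\chi}$ equals the second term of Eq.~\eqref{eq:moments}, up to $O(\eps^{2\ell-p+1})$. This proves Result~2.

\section{Interband leakage at arbitrarily long times}
\label{app:B}

We prove Eq.~\eqref{eq:key}, dropping the index $i$. Equation~\eqref{eq:U} implies $R[U]=\eps^{-1}\int_0^sU^\dagger(\partial H)U\,ds'$. The same formula holds for $U_a$ with $H-V$ in place of $H$. Therefore
\begin{equation}
\|R[U]-R[U_a]\|\le C\eps^{M-1}s(1+s).
\label{eq:crude}
\end{equation}
Choosing $M\ge\gamma+2$ proves case (b).

For case (a) we must remove one power of $s$. This cannot be done by keeping $U$ close to $U_a$, because resonances between Wannier--Stark ladders can transfer population completely at some momenta. We show instead that the resonant momenta have small total weight in the position operator.

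\emph{Reduction to one period.} Let $\bm G=s_B\bm e$ be a reciprocal lattice vector, with $s_B>0$. For $s\ge s_0$, the shift $s\to s+s_B$ conjugates $H$ by $\Gamma$. It does the same to $\Pi_n$, $K$ and $V$, which are constructed locally in $s$. Write $s=s_0+qs_B+s'$ with integer $q\geq0$ and $0\le s'<s_B$. Then
\begin{equation}
U=\Gamma^{-q}U_2\,\cM^qU_1,\qquad U_1=U(s_0,0),\quad U_2=U(s_0+s',s_0),\quad\cM=\Gamma\,U(s_0+s_B,s_0),
\end{equation}
and likewise for $U_a$, with one-period matrix $\cM_a$. The product rule $R[AB]=B^\dagger R[A]B+R[B]$ gives
\begin{equation}
R[U]=U_1^\dagger\big(\cM^{-q}R[U_2]\cM^q+R[\cM^q]\big)U_1+R[U_1],\qquad
R[\cM^q]=\sum_{q'=0}^{q-1}\cM^{-q'}R[\cM]\cM^{q'}.
\label{eq:cocycle}
\end{equation}
Each of $U_1$, $U_2$ and $\cM$ differs from its adiabatic counterpart by $O(\eps^M)$. Their $R$ matrices are $O(\eps^{-1})$ and differ from the adiabatic ones by $O(\eps^{M-1})$. Also $\|\cM^q-\cM_a^q\|\le Cq\eps^M$. It follows that
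\begin{equation}
\|R[U]-R[U_a]\|\le\|R[\cM^q]-R[\cM_a^q]\|+C\eps^{M-1}(1+q).
\label{eq:reduce}
\end{equation}

The matrix $\cM_a$ commutes with each rank-one projector $\Pi_n=\Pi_n(\bm k,s_0)$, so $\cM_a=\sum_nz_n\Pi_n$. The eigenvalues $z_n=\Tr\cM_a\Pi_n$ are smooth, periodic in $\bm k$, and of modulus one. By Eq.~\eqref{eq:Ua}, the real periodic functions $w_n=iz_n^*\partial z_n$ and their derivatives are $O(\eps^{-1})$.

Set $W=\sum_nw_n\Pi_n$ and $Z=i\sum_n(\partial\Pi_n)\Pi_n=O(1)$. Since $\partial\Pi_n=-i[Z,\Pi_n]$,
\begin{equation}
R[\cM_a]=W+\cM_a^\dagger Z\cM_a-Z,\qquad R[\cM]=W+\cM^\dagger Z\cM-Z+O(\eps^{M-1}).
\end{equation}
The terms containing $Z$ telescope in Eq.~\eqref{eq:cocycle}, and $W$ commutes with $\cM_a$. Hence
\begin{equation}
R[\cM^q]-R[\cM_a^q]=\sum_{q'=0}^{q-1}\cM^{-q'}[W,\cM^{q'}]+O(q\eps^{M-1}).
\label{eq:commutator}
\end{equation}

\emph{Weight of the resonances.} We bound each commutator uniformly in $q'$. Its diagonal blocks vanish. For $n\ne n'$,
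\begin{equation}
\Pi_n[W,\cM^{q'}]\Pi_{n'}=w\,\Pi_n\cM^{q'}\Pi_{n'},\qquad w=w_n-w_{n'} .
\end{equation}
Write $z_n/z_{n'}=e^{-i\vartheta}$, so that $\vartheta$ is defined modulo $2\pi$ and $\partial\vartheta=w$. Let $\eta=C\eps^M$ be a positive upper bound on $\|\cM-\cM_a\|$. Since $\cM$ commutes with its own powers,
\begin{equation}
(z_n-z_{n'})\,\Pi_n\cM^{q'}\Pi_{n'}=\Pi_n[\cM_a-\cM,\cM^{q'}]\Pi_{n'} .
\end{equation}
The right-hand side has norm at most $2\eta$. Therefore, for every $q'$,
\begin{equation}
\|\Pi_n\cM^{q'}\Pi_{n'}\|^2\le\phi(\vartheta)\equiv\min\Big\{1,\frac{\eta^2}{\sin^2(\vartheta/2)}\Big\}.
\end{equation}

The inequality $|\sin(\vartheta/2)|\ge|\vartheta|/\pi$ on $[-\pi,\pi]$ shows that the integral of $\phi$ over a period is at most $4\pi\eta$. Its mean $\bar\phi$ is thus at most $2\eta$. The function $\Phi(\vartheta)=\int_0^\vartheta(\phi-\bar\phi)\,d\vartheta'$ is continuously differentiable and $2\pi$-periodic, and $|\Phi|\le4\pi\eta$. In particular, $\Phi(\vartheta(\bm k))$ is single valued on the Brillouin zone. Integrating by parts,
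\begin{equation}
\int[dk]\,w^2\phi(\vartheta)=\bar\phi\int[dk]\,w^2+\int[dk]\,w\,\partial\big[\Phi(\vartheta)\big]
=\bar\phi\int[dk]\,w^2-\int[dk]\,\Phi(\vartheta)\,\partial w\le C\eta\,\eps^{-2}.
\end{equation}
No transversality of the resonances is needed. A resonance is wide in momentum only where the two ladders have nearly equal velocities, and there the transfer has little effect on the position.

Summing over the finitely many pairs $(n,n')$, the root-mean-square norm of $[W,\cM^{q'}]$ over the Brillouin zone is at most $C\eps^{M/2-1}$. Equations~\eqref{eq:reduce} and~\eqref{eq:commutator} then bound the left-hand side of Eq.~\eqref{eq:key} by $C\eps^{M/2-1}(1+s)$ for all $s\ge s_0$. Earlier times are covered by Eq.~\eqref{eq:crude}. Taking $M=4$ proves case (a).

Finally, fix $\eps$. By Eq.~\eqref{eq:cocycle}, $R[\cM^q]/q$ is a Ces\`aro mean of unitary conjugates of a fixed matrix. It is bounded and converges at every $\bm k$. Dominated convergence then shows that the limit in Eq.~\eqref{eq:ballistic} exists.

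\section{An exactly solvable check}
\label{app:C}

The leakage term can be verified without adiabatic theory. Consider a three-band chain governed by Eq.~\eqref{eq:precession}, with
\begin{equation}
\bm d=E(k)(\cos\varphi,\sin\varphi,0),\qquad \frac{d\varphi}{dk}=\xi E(k).
\end{equation}
Here $E$ is any smooth positive periodic function, and the constant $\xi$ is chosen so that $\varphi$ advances by $2\pi$ across the zone. The metric is $g=\xi^2E^2$.

Apply a sudden force $\eps$, and abbreviate $E=E(k)$, $E_s=E(k+s)$ and $\zeta=(1+\eps^2\xi^2)^{1/2}$. In the frame that rotates with $\hat{\bm d}$, the vector $\bm n$ precesses about the fixed axis $\hat{\bm c}=(\hat{\bm d}-\eps\xi\hat{\bm z})/\zeta$, through the angle
\begin{equation}
\Theta=\zeta\,\frac{\varphi(k+s)-\varphi(k)}{\eps\xi}.
\end{equation}
Consequently,
\begin{equation}
\partial_k\bm n=\xi E_s\,\hat{\bm z}\times\bm n+\frac{\zeta(E_s-E)}{\eps}\,\hat{\bm c}\times\bm n,\qquad
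\hat{\bm c}\cdot\bm n=\frac1\zeta,\qquad n_z=-\frac{\eps\xi}{\zeta^2}(1-\cos\Theta).
\end{equation}
Squaring gives the exact expression
\begin{equation}
|\partial_k\bm n|^2=\xi^2E_s^2(1-n_z^2)+\xi^2(E_s-E)^2-\frac{2\xi^2}{\zeta^2}E_s(E_s-E)\big(\cos\Theta+\eps^2\xi^2\big).
\end{equation}
The first term is $g(k+s)+O(\eps^2)$. The second is $g(k)(E_s/E-1)^2$, which is the integrand of Eq.~\eqref{eq:liebleak}. In the third, $(E_s-E)\cos\Theta=(\eps/\zeta)\,\partial_k\sin\Theta$, so its packet average is $O(\eps)$ after an integration by parts. Equation~\eqref{eq:exact} therefore reproduces Result~1 for this model.

\end{document}
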